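\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}

\newcommand{\pow}{\mathscr{P}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\gilt}{\mathcal{G}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\famS}{\mathcal{S}}
\newcommand{\famT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\mathcal{Q}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\res}{{\restriction}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[A countable $X$ with $C_p(X)$ not homeomorphic to its square]{A countable space $X$ with $C_p(X)$ not homeomorphic to its square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
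Krupski and Marciszewski asked whether $C_p(X)$ is homeomorphic to $C_p(X)\times C_p(X)$ for every infinite countable space $X$. We give a negative answer in ZFC: there is a countable regular space $X$ whose function spaces $C_p(X)^n$, $1\leq n\leq\omega$, are pairwise non-homeomorphic. We also prove that for spaces with only one non-isolated point the answer is independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

For a Tychonoff space $X$, let $C_p(X)$ be the set of continuous functions from $X$ to $\R$, viewed as a subspace of $\R^X$. This space is metrizable exactly when $X$ is countable. We write $\approx$ for the relation of being homeomorphic.

The question of whether $C_p(X)\approx C_p(X)^2$ for infinite $X$ goes back to Arhangel'skii \cite[Problem 22]{arh}. Gul'ko \cite{gulko} and Marciszewski \cite{marc} found compact counterexamples, and Kucharski \cite{kuch} has recently found one that is a separable compact line. The metrizable case was settled by Krupski and Marciszewski.

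\begin{thm}\cite{km}
There is an infinite zero-dimensional $B\subset\R$ such that $C_p(B)\not\approx C_p(B)^2$.
\end{thm}

All of these examples are uncountable. For countable spaces, the methods of infinite-dimensional topology have produced results in the opposite direction.

\begin{thm}\cite{dmm}\label{dmmthm}
The spaces $C_p(X)$ that are absolute $F_{\sigma\delta}$-sets, with $X$ countable, regular and non-discrete, are all homeomorphic to each other. This includes the case of every countable, metrizable, non-discrete $X$.
\end{thm}

With this in mind, Krupski and Marciszewski asked in \cite[Section 5.2]{km} whether $C_p(X)\approx C_p(X)^2$ for every infinite countable space $X$. The linear version is known to fail: by a result of Baars \cite{baars} that extends work of Gul'ko \cite{gulko}, any non-discrete subspace $\omega\cup\{p\}$ of $\beta\omega$ is a counterexample. On the other hand, Medini and Zdomskyy \cite{mz} proved that filters, which are the zero-dimensional counterparts of these function spaces, are always homeomorphic to their squares. Our main result answers the question in the negative. As usual, $X'$ denotes the set of non-isolated points of $X$.

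\begin{thm}\label{main}
There is a countable regular space $X$, with $X''$ a single point, such that whenever $1\leq n<m\leq\omega$, no non-empty open subset of $C_p(X)^n$ is homeomorphic to an open subset of $C_p(X)^m$. In particular, $C_p(X)\not\approx C_p(X)^2$.
\end{thm}

No axiom beyond ZFC is used in Theorem \ref{main}. Our second result shows that ZFC does not provide an example of smaller Cantor--Bendixson height.

\begin{thm}\label{second}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $p$ is a selective ultrafilter and $X=\omega\cup\{p\}\subset\beta\omega$, then the spaces $C_p(X)^n$, $1\leq n\leq\omega$, are pairwise non-homeomorphic.
\item If $\mathfrak{u}<\mathfrak{g}$, then $C_p(X)\approx C_p(X)^2\approx C_p(X)^\omega$ for every infinite countable regular space $X$ with $X''=\emptyset$.
\end{enumerate}
\end{thm}

Bella and Hern\'andez-Guti\'errez \cite{bhg} use Cantor schemes to map the Cantor set into a cube in such a way that a filter decides which of the resulting functions are continuous. In section \ref{examplesection} we build a Cantor scheme in the function space itself, guided by a Menger filter. In section \ref{onepointsection} we work in the Hilbert cube, as they do, and transfer filter convergence coordinatewise, with polyhedra and cubes, so as to obtain homeomorphisms. The argument that finally tells the powers apart, Lemma \ref{spheres}, adapts the connectedness and homotopy arguments of \cite{km}. Section \ref{quessection} lists some cases that remain open.

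\section{Preliminaries and notation}

All spaces are Tychonoff. A natural number is identified with the set of its predecessors, and $\chi_A$ is the characteristic function of $A$.

\subsection{Filters} Filters are defined on countably infinite sets, are proper and contain the cofinite sets. For a filter $\filt$ on $\omega$, we write $\filt^\ast$ for the dual ideal and $\filt^+$ for $\pow(\omega)\setminus\filt^\ast$. Topological terms applied to $\filt$ refer to the Cantor set topology of $\pow(\omega)$. If $\filt$ is a filter on $D$, then $\xi(\filt)$ is the space $D\cup\{\filt\}$ in which $D$ consists of isolated points and the traces on $D$ of the neighborhoods of the point $\filt$ are the members of $\filt$.

A space is \emph{Menger} if from each term of any sequence of open covers one can take finitely many sets so that together they form a cover. A \emph{selector} of a partition is a set with at most one point in each piece. We will use the following facts.

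\begin{enumerate}[label=(F\arabic*)]
\item\label{talagrand} (Jalali-Naini, Talagrand; see \cite[Theorem 4.1.2]{bart}) A filter $\filt$ is non-meager if and only if for every sequence $\nu_0<\nu_1<\cdots$ in $\omega$, some union of infinitely many of the intervals $[\nu_i,\nu_{i+1})$ belongs to $\filt^\ast$.
\item\label{rzz} (Repov\v s, Zdomskyy and Zhang \cite[proof of Theorem 1]{rzz}) There is, in ZFC, a non-meager Menger filter.
\item\label{pplus} \cite{rzz} If $\filt$ is Menger and $\{L_i:i\in\omega\}\subset\filt$, there is $R\in\filt^+$ such that $R\setminus L_i$ is finite for all $i$.
\item\label{game} (Galvin, Shelah; see \cite[section 4.5]{bart}) Consider the game in which, in round $j\in\omega$, player I picks $L_j\in\filt$ and player II picks $l_j\in L_j$, and II wins if $\{l_j:j\in\omega\}\in\filt$. If $\filt$ is a selective ultrafilter, then I has no winning strategy.
\item\label{dichotomy} \cite{bl,blass} The inequality $\mathfrak{u}<\mathfrak{g}$ is consistent with ZFC. It implies that every filter on $\omega$ has a finite-to-one image that is either the Fr\'echet filter or an ultrafilter. It also implies that there are no $Q$-points, that is, for every ultrafilter $\mathcal{U}$ there is a partition of $\omega$ into finite sets with no selector in $\mathcal{U}$.
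\end{enumerate}

To see \ref{pplus}, assume that the sets $L_i$ decrease and apply the Menger property to the covers $\{\{A:r\in A\}:r\in L_i\}$ of $\filt$.

\subsection{Function spaces}\label{functionsub} For $1\leq n\leq\omega$ and $v\in\R^n$, let
$$
\norm{v}=\max_{i<n}\,\min\{\abs{v_i},2^{-i}\}.
$$
Then $\norm{u-v}$ is a complete metric that induces the product topology. If $X$ has a distinguished point $\infty$, let $C_0(X,n)$ be the space of continuous $f:X\to\R^n$ with $f(\infty)=0$, with the pointwise topology. So $C_0(X,n)\approx C_0(X,1)^n$ and $C_p(X)\approx\R\times C_0(X,1)$.

Suppose that $X$ has an infinite clopen discrete subset that misses $\infty$. Then $\R^\omega$ is a factor of $C_0(X,1)$, and therefore $C_p(X)^n\approx C_0(X,n)$ for all $n$.

\subsection{The Hilbert cube} Let $\cube=[-1,1]^\omega$. A closed subset $Z$ of a metric space $M$ is a \emph{$Z$-set} if every continuous map $\cube\to M$ is a uniform limit of continuous maps $\cube\to M\setminus Z$. A \emph{$Z_\sigma$-space} is a countable union of its own $Z$-sets. The next three theorems are needed only in section \ref{onepointsection}.

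\begin{enumerate}[label=(H\arabic*)]
\item\label{celllike} (Chapman, Edwards; see \cite[sections 43 and 44]{chapman}) If $\pi:A\to B$ is a continuous surjection between compact metric ANRs and its fibers are contractible, then $\pi\times\mathrm{id}:A\times\cube\to B\times\cube$ is a uniform limit of homeomorphisms.
\item\label{products} (See \cite{tor}) A countable product of non-empty intervals of $\R$, infinitely many of which are non-compact, is homeomorphic to $\R^\omega$.
\item\label{cdmthm} \cite{cdm} Let $X_0$ and $X_1$ be countably infinite. If $C_p(X_0)$ and $C_p(X_1)$ are $Z_\sigma$-spaces and each has a closed embedding into the other, then they are homeomorphic.
\end{enumerate}

\section{The example}\label{examplesection}

Let $X$ be a space with a distinguished point $\infty$ and let $\filt$ be a filter on $\omega$. A sequence $\pair{x_l:l\in\omega}$ of distinct points of $X\setminus\{\infty\}$ will be called \emph{$\filt$-rigid} if the following holds. Whenever $1\leq n\leq\omega$, $U\subset C_0(X,n)$ is non-empty and open, and $h:U\to C_0(X,1)$ is continuous, there are a non-empty open $V\subset U$, $\varepsilon>0$ and $L\in\filt$ such that
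$$
\norm{f(x_l)}<\varepsilon\ \Longrightarrow\ \abs{h(f)(x_l)}\leq1\qquad\text{for all }f\in V\text{ and }l\in L.
$$
What we will actually construct is a space with such a sequence.

\begin{thm}\label{actualthm}
Let $\filt$ be a non-meager Menger filter on $\omega$. There is a countable regular space $X$ with $X''=\{\infty\}$ that has an infinite clopen discrete subset and an $\filt$-rigid sequence.
\end{thm}

In view of \ref{rzz} and subsection \ref{functionsub}, Theorem \ref{main} follows from Theorem \ref{actualthm} and the next lemma.

\begin{lemma}\label{spheres}
Assume that $X$ has an $\filt$-rigid sequence $\pair{x_l:l\in\omega}$ and let $1\leq n<m\leq\omega$. Then no non-empty open subset of $C_0(X,n)$ is homeomorphic to an open subset of $C_0(X,m)$.
\end{lemma}
\begin{proof}
In the definition of rigidity we may allow $h$ to take values in any $C_0(X,k)$ and ask for the conclusion $\norm{h(f)(x_l)}<\delta$, where $\delta>0$ is given in advance. For this, apply the definition successively to the maps $\frac{2}{\delta}h_i$, where $h_i$ is the $i$-th coordinate of $h$, for the finitely many $i<k$ with $2^{-i}\geq\delta$.

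Suppose that $h:U\to U'$ is a homeomorphism between non-empty open sets $U\subset C_0(X,n)$ and $U'\subset C_0(X,m)$. Rigidity applied to $h^{-1}$ gives a non-empty open $V'\subset U'$, $0<\varepsilon\leq2^{-n}$ and $L'\in\filt$ such that
\begin{equation}\label{back}
\norm{g(x_l)}<\varepsilon\ \Longrightarrow\ \norm{h^{-1}(g)(x_l)}<2^{-n}\qquad(g\in V',\ l\in L').
\end{equation}
Rigidity applied to $h$ on $h^{-1}[V']$ then gives a non-empty open $V\subset h^{-1}[V']$ and $L\in\filt$, with $L\subset L'$, such that
\begin{equation}\label{forth}
f(x_l)=0\ \Longrightarrow\ \norm{h(f)(x_l)}<\varepsilon\qquad(f\in V,\ l\in L).
\end{equation}
Let $T=\{w\in\R^m:\norm{w}\geq\varepsilon\}$ and let $k$ be the number of $i<m$ with $2^{-i}\geq\varepsilon$. Then $k>n$, and $T=(\R^k\setminus(-\varepsilon,\varepsilon)^k)\times\R^{m\setminus k}$ has the homotopy type of the $(k-1)$-sphere. So every continuous map from the boundary $\partial$ of $[-1,1]^n$ to $T$ extends continuously over $[-1,1]^n$.

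Choose non-empty basic open sets $W'\subset h[V]$ and $W\subset h^{-1}[W']$. There is a finite $P\subset X$, with $\infty\in P$, such that membership in $W$ and in $W'$ depends only on the restriction of a function to $P$. Pick $l\in L$ with $x_l\notin P$, and $u\in C_p(X)$ that vanishes on $P$ and has $u(x_l)=1$. Fix $f\in W$. After subtracting $u\cdot f(x_l)$, we may assume that $f(x_l)=0$.

Define $\sigma:[-1,1]^n\to W'$ by $\sigma(v)=h(f+u\cdot v)$. If $v\in\partial$, then $\norm{v}>2^{-n}$, so $\sigma(v)(x_l)\in T$ by \eqref{back}. Let $\tau:[-1,1]^n\to T$ be continuous with $\tau(v)=\sigma(v)(x_l)$ for $v\in\partial$, and put
$$
\sigma'(v)=\sigma(v)+u\cdot\big(\tau(v)-\sigma(v)(x_l)\big).
$$
Then $\sigma'$ takes values in $W'$, agrees with $\sigma$ on $\partial$, and satisfies $\sigma'(v)(x_l)\in T$ for all $v$. The continuous map $v\mapsto h^{-1}(\sigma'(v))(x_l)$ from $[-1,1]^n$ to $\R^n$ is the identity on $\partial$, and by \eqref{forth} it omits $0$. This contradicts Brouwer's no-retraction theorem.
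\end{proof}

The rest of the section is devoted to Theorem \ref{actualthm}, so fix a non-meager Menger filter $\filt$. We first describe a family of spaces that differ only in the neighborhoods of $\infty$. Their shape was suggested by the countable spaces without extension operators of van Douwen and Pol \cite{vdp}. One of them will be selected by the classical technique of listing all unwanted maps and eliminating them one at a time, as in \cite{marc,kuch}.

We use Hausdorff's independent family. Let
$$
D=\{\pair{r,\mathcal{A}}:r\in\omega,\ \mathcal{A}\subset\pow(r)\},
$$
and write $\abs{d}=r$ if $d=\pair{r,\mathcal{A}}$. For $S\subset\omega$, finite $e\subset\pow(\omega)$ and $r\in\omega$, let
$$
J_S=\{\pair{r,\mathcal{A}}\in D:S\cap r\in\mathcal{A}\}\qquad\text{and}\qquad d(e,r)=\pair{r,\{S\cap r:S\in e\}}.
$$
Let $\gilt$ be generated by the sets $J_S$ with $S\in\filt^\ast$ and the sets $\{d:\abs{d}\in L\}$ with $L\in\filt$. Since $d(e,r)\in J_S$ whenever $S\in e$, every $G\in\gilt$ satisfies
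\begin{equation}\label{thick}
\{d(e,r):r\in L\}\subset G\quad\text{for some finite }e\subset\filt^\ast\text{ and some }L\in\filt.
\end{equation}
In particular, $\gilt$ is a filter on $D$.

Let $Y=\omega\times\xi(\gilt)$ and $x_l=\pair{l,\gilt}$. The sets $\{l\}\times\xi(\gilt)$ are the \emph{columns} of $Y$. For $E,S\in\filt^\ast$, the following sets are clopen in $Y$:
\begin{align*}
Z_E&=\{\pair{l,d}\in\omega\times D:\abs{d}\in E\text{ or }\abs{d}<l\},\\
B_S&=S\times(J_S\cup\{\gilt\}).
\end{align*}
Given $\famS\subset\filt^\ast$, let $\ideal(\famS)$ be the ideal on $Y$ generated by the columns, all the sets $Z_E$ with $E\in\filt^\ast$, and the sets $B_S$ with $S\in\famS$. Let $X(\famS)=Y\cup\{\infty\}$, where $Y$ is an open subspace and the neighborhoods of $\infty$ are the complements of the members of $\ideal(\famS)$.

The space $X(\famS)$ is countable, $T_1$ and zero-dimensional, and $Z_\emptyset$ is an infinite clopen discrete subset of it. If $A\in\ideal(\famS)$, then $\{l:x_l\in A\}\in\filt^\ast$. It follows that $X(\famS)''=\{\infty\}$. We identify functions on $Y$ with functions on $X(\famS)$ that vanish at $\infty$.

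Next, we need a countable dense set of functions that does not depend on $\famS$. For $a\in\omega$, consider the finite set
$$
Y_a=\{x_l:l<a\}\cup\{\pair{l,d}\in a\times D:\abs{d}<a\}.
$$
Given $S\subset a$, call $g:Y\to\R^n$ \emph{$(a,S)$-simple} if its values are rational vectors with finite support, it vanishes outside the first $a$ columns, and
\begin{equation}\label{simple}
g(l,d)=\chi_{J_S}(d)\,g(x_l)\qquad\text{whenever }l\in\omega,\ d\in D\text{ and }\abs{d}\geq a.
\end{equation}
Such a function is determined by its restriction to $Y_a$, on which the rational vectors can be chosen freely. Let $\Sigma_n$ be the set of functions that are $(a,S)$-simple for some $a$ and $S$, with the pointwise topology. Then $\Sigma_n$ is a countable dense subspace of $C_0(X(\famS),n)$ for every $\famS$. For $g\in\Sigma_n$, let $g[a,S]$ be the $(a,S)$-simple function that agrees with $g$ on $Y_a$. Any neighborhood of $g$ contains $g[a,S]$ for all large enough $a$ and all $S\subset a$.

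A \emph{bad map} is a continuous $H:O\to C_p(Y)$, with $O$ a non-empty open subset of some $\Sigma_n$, $1\leq n\leq\omega$, that has the following property: for every non-empty open $O'\subset O$, $\varepsilon>0$ and $L\in\filt$, there are $g\in O'$ and $l\in L$ such that
$$
\norm{g(x_l)}<\varepsilon\qquad\text{and}\qquad\abs{H(g)(x_l)}>1.
$$
The main lemma provides a Cantor set of ways to eliminate a bad map.

\begin{lemma}\label{scheme}
Let $H:O\to C_p(Y)$ be a bad map, with $O\subset\Sigma_n$. There are $S_b\in\filt^\ast$, $A_b\subset Y$ and $f_b:Y\to\R^n$, for $b\in2^\omega$, such that:
\begin{enumerate}[label=(\alph*)]
\item $S_b\cap S_c$ is finite whenever $b\neq c$,
\item $A_b\cap B_{S_b}=\emptyset$,
\item $f_b$ is the pointwise limit of a sequence $\pair{g_j:j\in\omega}$ in $O$ such that every $y\in A_b$ satisfies $\abs{H(g_j)(y)}>1$ for all but finitely many $j$,
\item $f_b\in C_0(X(\famS),n)$ whenever $S_b\in\famS\subset\filt^\ast$, and
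\item for every finite $\famT\subset\filt^\ast$, the set $\{b\in2^\omega:A_b\in\ideal(\famT)\}$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the pairs $\pair{g,P}$ where $g\in O$, $P\subset\omega$ is finite and $\abs{H(g)(x_l)}>1$ for all $l\in P$. By the continuity of $H(g)$ and \eqref{thick}, for each such pair there are a finite $e(g,P)\subset\filt^\ast$ and $L(g,P)\in\filt$ with
$$
\abs{H(g)(l,d(e(g,P),r))}>1\qquad\text{for all }l\in P\text{ and }r\in L(g,P).
$$
There are countably many pairs. By \ref{pplus}, fix $R\in\filt^+$ that is almost contained in every $L(g,P)$.

\smallskip
\emph{The scheme.} Stage $j$ of the construction receives a number $m_j$, subject only to $m_j\geq\mu_{j-1}$ if $j>0$. These numbers will be specified afterwards. The stage produces a number $\mu_j>m_j$ and, for each $s\in2^j$, an interval $I_s=[a_s,z_s)$ of $\omega$, a number $l_s\in I_s$, a function $g_s\in O$ and a finite $e_s\subset\filt^\ast$. For $s\in2^j$ define the finite sets
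\begin{align*}
S_s&=\bigcup\{I_{s\res k}\setminus\{l_{s\res k}\}:k\leq j\},\\
A_s&=\{\pair{l_{s\res k},d(e_{s\res i},r)}:k\leq i<j,\ r\in R\cap[\mu_i,m_{i+1})\}.
\end{align*}
We require the following for all $s\in2^j$:
\begin{enumerate}[label=(\roman*)]
\item $I_s\subset[m_j,\mu_j)$, and $I_s\cap I_t=\emptyset$ for $t\in2^j\setminus\{s\}$,
\item $g_s$ is $(z_s,S_s)$-simple and $\norm{g_s(x_{l_s})}<2^{-j}$,
\item if $j>0$, then $\norm{g_s(y)-g_{s\res(j-1)}(y)}<2^{-j}$ for all $y\in Y_{a_s}$,
\item $\abs{H(g_s)(y)}>1$ for all $y\in A_s\cup\{x_{l_{s\res k}}:k\leq j\}$,
\item $\abs{H(g_s)(l_{s\res k},d(e_s,r))}>1$ for all $k\leq j$ and $r\in R\setminus\mu_j$, and
\item $l_s\notin\bigcup e_t$ for every $t\in2^j$ that lexicographically precedes $s$.
\end{enumerate}

To carry out stage $j$, go through $2^j$ in the lexicographic order $<$. Let $a_s=m_j$ if $s$ is the first sequence, and otherwise let $a_s=z_t$, where $t$ immediately precedes $s$. Let $O_s$ be the set of $g\in O$ that satisfy (iii) in place of $g_s$ and have $\abs{H(g)}>1$ on $A_s\cup\{x_{l_{s\res k}}:k<j\}$. This set is open. It equals $O$ if $j=0$, and otherwise it contains $g_{s\res(j-1)}$, by (iv) and (v) of the previous stage.

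Since $H$ is bad and the sets $\bigcup e_t$ are in $\filt^\ast$, there are $g\in O_s$ and $l_s\geq a_s$ such that (vi) holds, $\norm{g(x_{l_s})}<2^{-j}$ and $\abs{H(g)(x_{l_s})}>1$. These inequalities are open conditions on $g$. So for large enough $z_s>l_s$, the function $g_s=g[z_s,S_s]$ belongs to $O_s$ and satisfies them too. Let $P_s=\{l_{s\res k}:k\leq j\}$ and $e_s=e(g_s,P_s)$. When all of $2^j$ has been treated, take $\mu_j$ so large that $z_s\leq\mu_j$ and $R\setminus\mu_j\subset L(g_s,P_s)$ for all $s\in2^j$. Conditions (i) to (vi) now hold.

\smallskip
\emph{The choice of the numbers $m_j$.} Make all the choices above according to fixed well-orders, so that $\mu_j$ is a function of $\pair{m_0,\dots,m_j}$. Admissible sequences of inputs are strictly increasing, so only finitely many of them end with a given number $m$. Let $\varphi(m)>m$ be an upper bound for the corresponding values of $\mu_j$. Put $\nu_0=0$ and $\nu_{i+1}=\varphi(\nu_i)$. By \ref{talagrand}, there are $i_0<i_1<\cdots$ such that $\bigcup_j[\nu_{i_j},\nu_{i_j+1})\in\filt^\ast$. We run the construction with $m_j=\nu_{i_j}$. This is admissible because, inductively, $\mu_j\leq\nu_{i_j+1}\leq m_{j+1}$. We obtain that
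$$
E=[0,m_0)\cup\bigcup\{[m_j,\mu_j):j\in\omega\}\in\filt^\ast.
$$

\smallskip
\emph{Proof of (a) to (d).} For $b\in2^\omega$, let $S_b=\bigcup_jS_{b\res j}$ and $A_b=\bigcup_jA_{b\res j}$. By (i), $S_b\subset E$, so $S_b\in\filt^\ast$. The intervals $I_s$, $s\in2^{<\omega}$, are pairwise disjoint. This gives (a) and shows that no $l_{b\res k}$ is in $S_b$, which gives (b).

Fix $b$ and abbreviate $g_{b\res j}$, $a_{b\res j}$, $z_{b\res j}$, $l_{b\res j}$ to $g_j$, $a_j$, $z_j$, $l_j$. By (iii), the functions $g_j$ converge pointwise to some $f_b$, and
\begin{equation}\label{close}
\norm{f_b(y)-g_j(y)}\leq2^{-j}\qquad\text{for all }y\in Y_{a_{j+1}}.
\end{equation}
The sets $A_{b\res j}$ increase with $j$, so (c) follows from (iv).

For (d), take $\pair{l,d}\in(\omega\times D)\setminus Z_E$ and let $r=\abs{d}$. Then $l\leq r$ and $r\in[\mu_j,m_{j+1})$ for some $j$, so $z_j\leq r<a_{j+1}$. Hence both $\pair{l,d}$ and $x_l$ are in $Y_{a_{j+1}}$. Also $S_b\cap r=S_{b\res j}$, so $d\in J_{S_b}$ if and only if $d\in J_{S_{b\res j}}$. From (ii), \eqref{simple} and \eqref{close} we get
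\begin{equation}\label{column}
\norm{f_b(l,d)-\chi_{J_{S_b}}(d)\,f_b(x_l)}\leq2^{1-j}.
\end{equation}
Here $j$ tends to infinity with $r$. The set $\{d\in J_{S_b}:\abs{d}\notin E,\ \abs{d}\geq r_0\}$ is in $\gilt$ for every $r_0$, so $f_b$ is continuous at each $x_l$.

If $l\in[a_j,a_{j+1})\setminus S_b$, then $l=l_j$ or $l\geq z_j$. In both cases $\norm{g_j(x_l)}<2^{-j}$ by (ii), and so $\norm{f_b(x_l)}\leq2^{1-j}$ by \eqref{close}. Thus $f_b(x_l)\to0$ as $l\to\infty$ outside $S_b$. If $\pair{l,d}\in(\omega\times D)\setminus(Z_E\cup B_{S_b})$, then $\abs{d}\geq l$, and either $l\notin S_b$ or $d\notin J_{S_b}$. Using \eqref{column}, we conclude that for every $\varepsilon>0$ the set $\{y\in Y:\norm{f_b(y)}\geq\varepsilon\}$ is covered by $Z_E$, $B_{S_b}$ and finitely many columns. This proves (d).

\smallskip
\emph{Proof of (e).} Fix a finite $\famT\subset\filt^\ast$ and let $\famT_k(b)=\{S\in\famT:l_{b\res k}\in S\}$. The \emph{type} of $b$ is the collection of those subsets of $\famT$ that equal $\famT_k(b)$ for infinitely many $k$. There are finitely many types. So it is enough to prove that if $b<c$ have the same type, then $A_b\notin\ideal(\famT)$. Suppose instead that there are $k_0\in\omega$ and $E'\in\filt^\ast$ with
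$$
A_b\subset(k_0\times\xi(\gilt))\cup Z_{E'}\cup\bigcup\{B_S:S\in\famT\}.
$$
For all large enough $j$ we have that $b\res j<c\res j$, that $\famT_j(c)$ belongs to the common type, and that every member of this type equals $\famT_k(b)$ for some $k\leq j$ with $l_{b\res k}\geq k_0$. The set $R\setminus(E\cup E')$ is infinite, so for one such $j$ there is $r\in(R\setminus E')\cap[\mu_j,m_{j+1})$. Choose $k\leq j$ with $l_{b\res k}\geq k_0$ and $\famT_k(b)=\famT_j(c)$.

The point $y=\pair{l_{b\res k},d(e_{b\res j},r)}$ belongs to $A_b$. It is not in the first $k_0$ columns. It is not in $Z_{E'}$ either, because $r\notin E'$ and $l_{b\res k}<\mu_j\leq r$. So $y\in B_S$ for some $S\in\famT$. The first coordinate of $y$ shows that $S\in\famT_k(b)=\famT_j(c)$, that is, $l_{c\res j}\in S$. The second shows that $S\cap r=S'\cap r$ for some $S'\in e_{b\res j}$. Since $l_{c\res j}<\mu_j\leq r$, we get $l_{c\res j}\in S'$, which contradicts (vi).
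\end{proof}

\begin{proof}[Proof of Theorem \ref{actualthm}]
The sets $\Sigma_n$ and $Y$ are countable, so we can list the bad maps as $\{H_\alpha:\alpha<\kappa\}$ with $\kappa\leq\mathfrak{c}$. By recursion we choose a triple $\pair{S^\alpha,A^\alpha,f^\alpha}$ among the triples $\pair{S_b,A_b,f_b}$ that Lemma \ref{scheme} gives for $H_\alpha$, in such a way that
\begin{equation}\label{promise}
A^\beta\notin\ideal(\{S^\gamma:\gamma\leq\alpha\})\qquad\text{for all }\beta\leq\alpha.
\end{equation}

At step $\alpha$, let $\famS_\alpha=\{S^\gamma:\gamma<\alpha\}$. Membership in an ideal is witnessed by finitely many generators, so $A^\beta\notin\ideal(\famS_\alpha)$ for all $\beta<\alpha$. For each $\beta<\alpha$ and finite $\famT\subset\famS_\alpha$ there is at most one $b$ with $A^\beta\in\ideal(\famT\cup\{S_b\})$. Indeed, if $b\neq c$ both had this property, then $A^\beta\setminus B_{S_b}$ and $A^\beta\setminus B_{S_c}$ would be in $\ideal(\famT)$. By (a), $B_{S_b}\cap B_{S_c}$ is covered by finitely many columns, so $A^\beta$ would be in $\ideal(\famT)$.

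Discard all these $b$, and also those with $A_b\in\ideal(\famS_\alpha)$. By (e), at most $\abs{\alpha}+\omega<\mathfrak{c}$ points of $2^\omega$ have been discarded. Take the triple of any remaining $b$. Then \eqref{promise} holds for $\beta<\alpha$ by the choice of $b$, and it holds for $\beta=\alpha$ by (b).

Let $\famS=\{S^\alpha:\alpha<\kappa\}$ and $X=X(\famS)$. By \eqref{promise}, $\infty$ is in the closure of every $A^\alpha$. It remains to see that $\pair{x_l:l\in\omega}$ is $\filt$-rigid.

Suppose that $U\subset C_0(X,n)$ and $h:U\to C_0(X,1)$ witness that it is not. Take a non-empty open $U_0$ whose closure in $C_0(X,n)$ is contained in $U$, and define $H(g)=h(g)\res Y$ for $g\in U_0\cap\Sigma_n$. For every non-empty open $V\subset U_0$, $\varepsilon>0$ and $L\in\filt$ there is $l\in L$ for which the open set
$$
\{f\in V:\norm{f(x_l)}<\varepsilon\text{ and }\abs{h(f)(x_l)}>1\}
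$$
is non-empty, and therefore meets $\Sigma_n$. So $H$ is a bad map, say $H=H_\alpha$. By (c) and (d), $f^\alpha$ belongs to $C_0(X,n)$ and lies in the closure of $U_0$, so $f^\alpha\in U$. By (c) and the continuity of $h$, we have $\abs{h(f^\alpha)(y)}\geq1$ for all $y\in A^\alpha$. This is impossible, since $h(f^\alpha)$ is continuous and vanishes at $\infty$.
\end{proof}

\section{Spaces with one non-isolated point}\label{onepointsection}

For a selective ultrafilter, the isolated points already form a rigid sequence.

\begin{lemma}\label{selective}
Let $\filt$ be a selective ultrafilter and let $X=\xi(\filt)$, with $\infty=\filt$. Then $\pair{l:l\in\omega}$ is $\filt$-rigid.
\end{lemma}
\begin{proof}
Suppose that $U\subset C_0(X,n)$ and $h$ witness the contrary. For a non-empty open $V\subset U$ and $j\in\omega$, let $L(V,j)$ be the set of $l$ such that the open set
$$
V(j,l)=\{f\in V:\norm{f(l)}<2^{-j}\text{ and }\abs{h(f)(l)}>1\}
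$$
is non-empty. Then $L(V,j)$ meets every member of $\filt$, so it belongs to $\filt$.

Regard $C_0(X,n)$ as a subspace of $(\R^n)^\omega$, and fix a complete metric on the latter. We describe a strategy for player I in the game of \ref{game}. He starts with a non-empty open $V_0$ whose closure in $C_0(X,n)$ is contained in $U$. In round $j$ he plays $L(V_j,j)\setminus j$. After II answers with $l_j$, he chooses a non-empty open $V_{j+1}\subset V_j(j,l_j)$ of diameter less than $2^{-j}$.

Some play that follows this strategy has $\{l_j:j\in\omega\}\in\filt$. Pick $g_j\in V_j$ and let $f\in(\R^n)^\omega$ be the limit of these functions. Then $\norm{f(l_j)}\leq2^{-j}$ for all $j$, so $f\in C_0(X,n)$ and hence $f\in U$. By continuity, $\abs{h(f)(l_j)}\geq1$ for all $j$. This contradicts $h(f)\in C_0(X,1)$.
\end{proof}

In the other direction we have the following result of ZFC.

\begin{thm}\label{positive}
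Let $\filt$ be a filter on $\omega$. Assume that $\filt$ is meager, or that there is a partition of $\omega$ into finite sets all of whose selectors are in $\filt^\ast$. Then $C_p(\xi(\filt))\approx C_p(\xi(\filt))^\omega$.
\end{thm}

The meager case should be credited to Cauty, Dobrowolski and Marciszewski \cite{cdm}, and we only recall how it follows from \ref{cdmthm}. For the other case we move to the Hilbert cube, as in \cite{bhg}. Let $K_\filt$ be the set of all $x\in\cube$ that converge to $0$ along $\filt$, and let
$$
C_\filt=K_\filt\cap(-1,1)^\omega\qquad\text{and}\qquad K^+_\filt=K_\filt\cap[0,1]^\omega.
$$
The key is that the absolute value map can be imitated by a homeomorphism if one coordinate, which depends on the point, is given up.

\begin{lemma}\label{fold}
For every $0<p<\omega$ and $\varepsilon>0$ there is a homeomorphism $\theta:[-1,1]^p\times\cube\to[0,1]^p\times\cube$ with the following property: if $\theta(x,q)=\pair{y,q'}$, then $\big\lvert\abs{x_j}-y_j\big\rvert<\varepsilon$ for all but at most one $j<p$.
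\end{lemma}
\begin{proof}
For $i<p$, let $M_i$ be the set of $\pair{x,y}\in[-1,1]^p\times[0,1]^p$ such that
$$
x_j=y_j\text{ for }j<i,\qquad\abs{x_i}\leq y_i,\qquad\abs{x_j}=y_j\text{ for }j>i.
$$
The set $M=\bigcup_{i<p}M_i$ is a finite union of convex polytopes, so it is a compact ANR. We claim that its projections to $[-1,1]^p$ and to $[0,1]^p$ have non-empty contractible fibers.

Given $x$, the set $\{y:\pair{x,y}\in M_i\}$ is either empty or a segment that contains $\pair{\abs{x_j}:j<p}$, and it is non-empty for $i=0$. So the fiber over $x$ is star-shaped.

Given $y$ and $i\leq p$, let $N_i=\{x:\pair{x,y}\in M\text{ and }x_j=y_j\text{ for all }j<i\}$. Then $N_0$ is the fiber over $y$ and $N_p=\{y\}$. If $x\in N_i$ and $x_i\neq y_i$, then $\pair{x,y}\in M_k$ for some $k\leq i$, and this implies that $\pair{x,y}\in M_i$. Hence, moving the $i$-th coordinate linearly to $y_i$ is a deformation retraction of $N_i$ onto $N_{i+1}$. This proves the claim.

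By \ref{celllike}, there are homeomorphisms $\alpha:M\times\cube\to[-1,1]^p\times\cube$ and $\beta:M\times\cube\to[0,1]^p\times\cube$ that differ from the respective projections by less than $\varepsilon/2$ in each of the first $p$ coordinates. Every $\pair{x,y}\in M$ has $\abs{x_j}=y_j$ for all but at most one $j$, so $\theta=\beta\circ\alpha^{-1}$ is as required.
\end{proof}

\begin{lemma}\label{cone}
For every filter $\filt$ on $\omega$,
$$
(K^+_\filt)^\omega\times\cube\approx K^+_\filt\times\cube\qquad\text{and}\qquad K_\filt\times\R^\omega\approx C_\filt\times\R^\omega.
$$
\end{lemma}
\begin{proof}
The surjection $\pi:[0,1]^\omega\to[0,1]$ given by $\pi(v)=\sum_i2^{-i-1}v_i$ has convex fibers. By \ref{celllike}, for each $l\in\omega$ there is a homeomorphism $\theta_l:[0,1]^\omega\times\cube\to[0,1]\times\cube$ whose first coordinate is within $2^{-l}$ of $\pi$. Identify $(K^+_\filt)^\omega$ with the set of sequences $\pair{v(l):l\in\omega}$ in $[0,1]^\omega$ that converge to $0$ along $\filt$. A sequence has this property if and only if $\pair{\pi(v(l)):l\in\omega}\in K^+_\filt$. So $\prod_l\theta_l$ takes $(K^+_\filt)^\omega\times\cube^\omega$ onto $K^+_\filt\times\cube^\omega$.

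For the second statement, the rectangle $[\frac12,1]\times[0,1]$ has an autohomeomorphism that fixes the left side pointwise and takes the top side onto the union of the top and right sides. From this map and its mirror image we get a homeomorphism from $[-1,1]\times[0,1)$ onto $(-1,1)\times[0,1)$ that is the identity on $[-\frac12,\frac12]\times[0,1)$. Its $\omega$-th power takes $K_\filt\times[0,1)^\omega$ onto $C_\filt\times[0,1)^\omega$, and $[0,1)^\omega\approx\R^\omega$ by \ref{products}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Notice that $C_p(\xi(\filt))^\omega\approx C_p(\omega\times\xi(\filt))$. If $\filt$ is the Fr\'echet filter, Theorem \ref{dmmthm} applies. So assume that $\filt^\ast$ contains an infinite set. By subsection \ref{functionsub},
$$
C_p(\xi(\filt))\approx C_\filt\approx C_\filt\times\R^\omega.
$$

First, let $\filt$ be meager. By \ref{talagrand}, there are $\nu_0<\nu_1<\cdots$ such that each member of $\filt$ meets all but finitely many of the intervals $[\nu_i,\nu_{i+1})$. So $C_\filt$ is the union over $k\in\omega$ of the closed sets
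$$
\{x\in C_\filt:\forall i\geq k\ \exists l\in[\nu_i,\nu_{i+1})\ (\abs{x(l)}\leq\tfrac13)\}.
$$
Resetting $x$ to $\frac12$ on one distant interval shows that these are $Z$-sets. Thus $C_\filt$ and $C_\filt^\omega$ are $Z_\sigma$-spaces. The first embeds as a closed subset of the second. The second is homeomorphic to
$$
\{\pair{x,v}\in C_\filt\times((-1,1)^\omega)^\omega:\forall l\in\omega\ (x(l)=\norm{v(l)})\},
$$
which is closed in a copy of $C_\filt\times\R^\omega\approx C_\filt$. Now apply \ref{cdmthm}.

Next, let $\{P_k:k\in\omega\}$ be a partition of $\omega$ into non-empty finite sets with all selectors in $\filt^\ast$. Let $\theta_k:[-1,1]^{P_k}\times\cube\to[0,1]^{P_k}\times\cube$ be given by Lemma \ref{fold} with $\varepsilon=2^{-k}$. If $\prod_k\theta_k$ sends $\pair{x,q}$ to $\pair{y,q'}$, then $\abs{x(l)}-y(l)$ tends to $0$ outside some selector. So $x\in K_\filt$ if and only if $y\in K^+_\filt$, and we obtain that $K_\filt\times\cube\approx K^+_\filt\times\cube$. By Lemma \ref{cone} and \ref{products},
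$$
C_\filt\approx K_\filt\times\R^\omega\approx K_\filt\times\cube\times\R^\omega\approx K^+_\filt\times\cube\times\R^\omega.
$$
The last space is homeomorphic to its $\omega$-th power, again by Lemma \ref{cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Part (a) follows from Lemmas \ref{spheres} and \ref{selective} and subsection \ref{functionsub}.

Assume $\mathfrak{u}<\mathfrak{g}$, let $\filt$ be a filter on $\omega$ and take a finite-to-one map $\psi$ as in \ref{dichotomy}. If $\psi(\filt)$ is the Fr\'echet filter, then $\filt$ is meager. Otherwise $\psi(\filt)$ is an ultrafilter, and there is a partition into finite sets all of whose selectors are in $\psi(\filt)^\ast$. The non-empty preimages of its pieces form a partition into finite sets all of whose selectors are in $\filt^\ast$. So Theorem \ref{positive} applies to every filter.

Now let $X$ be as in (b). If $X$ is discrete, then $C_p(X)\approx\R^\omega$. Otherwise, since $X$ is countable and zero-dimensional and $X''=\emptyset$, it has a clopen partition into sets with at most one non-isolated point. After adding all the discrete pieces to one non-discrete piece, we see that $C_p(X)$ is a countable product of spaces of the form $C_p(\xi(\filt))$. Hence it is homeomorphic to its $\omega$-th power, and so also to its square.
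\end{proof}

\section{Questions}\label{quessection}

An ultrafilter is selective exactly when it is both a $P$-point and a $Q$-point. So Theorems \ref{second} and \ref{positive} give a complete answer for $P$-points.

\begin{coro}
Let $\filt$ be a $P$-point. Then $C_p(\xi(\filt))\approx C_p(\xi(\filt))^2$ if and only if $\filt$ is not selective.
\end{coro}

Theorem \ref{positive} also covers the filters studied in \cite{bhg}, namely those with $\filt^+$ Menger. Indeed, for each $k\geq1$ the sets $\{A:\abs{A\cap\nu}>k\}$, $\nu\in\omega$, form an increasing open cover of $\filt^+$. Hence there are $0=\nu_0<\nu_1<\cdots$ such that each $A\in\filt^+$ has $\abs{A\cap\nu_k}>k$ for some $k$. Then no selector of the intervals $[\nu_k,\nu_{k+1})$ is in $\filt^+$.

Among ultrafilters, the only case that we leave undecided is that of $Q$-points that are not selective.

\begin{ques}
Is there a $Q$-point $\filt$ such that $C_p(\xi(\filt))\approx C_p(\xi(\filt))^2$?
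\end{ques}

Both of our examples are built from non-meager filters, and we do not know whether this can be avoided.

\begin{ques}
Is there a countable regular space $X$ such that $C_p(X)$ is a $Z_\sigma$-space and is not homeomorphic to its square?
\end{ques}

\begin{ques}
Is there an infinite countable regular space $X$ such that $C_p(X)$ is Borel in $\R^X$ and is not homeomorphic to its square?
\end{ques}

\begin{thebibliography}{99}

\bibitem{arh} A. V. Arhangel'skii, \emph{Structure and classification of topological spaces and cardinal invariants}, Uspekhi Mat. Nauk 33 (1978), no. 6, 29--84.

\bibitem{baars} J. Baars, \emph{On the $l_p$-equivalence of ultrafilters}, Bull. Pol. Acad. Sci. Math. 70 (2022), no. 1.

\bibitem{bart} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{bhg} A. Bella and R. Hern\'andez-Guti\'errez, \emph{A non-discrete space $X$ with $C_p(X)$ Menger at infinity}, arXiv:1809.05508.

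\bibitem{blass} A. Blass, \emph{Near coherence of filters I: cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic 27 (1986), 579--591.

\bibitem{bl} A. Blass and C. Laflamme, \emph{Consistency results about filters and the number of inequivalent growth types}, J. Symbolic Logic 54 (1989), 50--56.

\bibitem{cdm} R. Cauty, T. Dobrowolski and W. Marciszewski, \emph{A contribution to the topological classification of the spaces $C_p(X)$}, Fund. Math. 142 (1993), 269--301.

\bibitem{chapman} T. A. Chapman, \emph{Lectures on Hilbert Cube Manifolds}, CBMS Regional Conference Series in Mathematics 28, Amer. Math. Soc., 1976.

\bibitem{dmm} T. Dobrowolski, W. Marciszewski and J. Mogilski, \emph{On topological classification of function spaces $C_p(X)$ of low Borel complexity}, Trans. Amer. Math. Soc. 328 (1991), 307--324.

\bibitem{vdp} E. K. van Douwen and R. Pol, \emph{Countable spaces without extension properties}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 25 (1977), 987--991.

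\bibitem{gulko} S. P. Gul'ko, \emph{Spaces of continuous functions on ordinals and ultrafilters}, Mat. Zametki 47 (1990), no. 4.

\bibitem{km} M. Krupski and W. Marciszewski, \emph{A metrizable $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times C_p(X)$}, Israel J. Math. 214 (2016), 245--258; arXiv:1503.04229.

\bibitem{kuch} K. Kucharski, \emph{Function spaces on separable compact lines}, arXiv:2607.02713.

\bibitem{marc} W. Marciszewski, \emph{A function space $C(K)$ not weakly homeomorphic to $C(K)\times C(K)$}, Studia Math. 88 (1988), 129--137.

\bibitem{mz} A. Medini and L. Zdomskyy, \emph{Every filter is homeomorphic to its square}, arXiv:1605.04087.

\bibitem{rzz} D. Repov\v s, L. Zdomskyy and S. Zhang, \emph{Countable dense homogeneous filters and the Menger covering property}, Fund. Math. 224 (2014), 233--240; arXiv:1406.0692.

\bibitem{tor} H. Toru\'nczyk, \emph{Characterizing Hilbert space topology}, Fund. Math. 111 (1981), 247--262.

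\end{thebibliography}

\end{document}
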